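\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\F}{\mathcal F}

\begin{document}
\title[Kneser's theorem in modular independence groups]{Kneser's theorem in modular two-sided independence groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group carrying a modular finitary matroid, with rank function $\rho$, that is invariant under left and right translation. We prove that for all nonempty finite-rank subsets $X,Y$ of $G$ there is a finite-rank flat subgroup $H$ such that
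\[
\rho(XY)\geq\rho(X)+\rho(Y)-\rho(H)
\]
and every element of $XY$ lies in a coset of a conjugate of $H$ contained in the closure of $XY$. For abelian $G$ this strengthens the product-growth theorem of Aliabadi and Losonczy to the full Kneser inequality. In general it contains both DeVos's nonabelian Kneser theorem and Kneser's theorem for arbitrary field extensions, and it yields a Kneser theorem for division rings. We also determine which modular independence groups satisfy the Cauchy--Davenport inequality. Examples show that neither modularity nor right invariance can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be finite nonempty subsets of a multiplicative group $G$. When $G$ is abelian, Kneser's theorem \cite{Kneser} gives $|XY|\geq|XH|+|YH|-|H|$, where $H$ is the stabilizer of $XY$. In a nonabelian group a small product set need not have any stabilizer, as Olson showed (see \cite[Section 1]{DeVos}). Substitutes were found by Kemperman \cite{Kemperman} and Olson \cite{Olson}, and a true generalization by DeVos \cite[Corollary 1.3]{DeVos}: there is a single subgroup $H$ such that $|XY|\geq|X|+|Y|-|H|$ and $XY$ is a union of cosets of conjugates of $H$. DeVos deduced this from his classification of all pairs with $|XY|<|X|+|Y|$.

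A second line of work replaces cardinality by dimension. Hou, Leung and Xiang \cite{HLX} proved Kneser's inequality for subspaces in a field extension under a separability assumption, which Bachoc, Serra and Z\'emor \cite{BSZ} later removed. For division rings, Eliahou and Lecouvey \cite{EL} proved an analogue of Olson's theorem, in which only some large subspace of the product is shown to be stabilized. Lecouvey \cite{Lecouvey} obtained further estimates in that setting.

Aliabadi and Losonczy \cite{AL} recently placed sets and subspaces in one framework. An \emph{independence group} is a group with a finitary matroid structure that is invariant under left translation. We write $\rho$ for rank and $\cl X$ for the closure of $X$, and we let $\mu(G)$ be the least finite rank greater than one of a submonoid of $G$ (or $\infty$ if there is none). Their main product theorem \cite[Theorem 7.14]{AL} states that, if $G$ is modular and abelian, then
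\begin{equation}\label{CD}
\rho(XY)\geq\min\{\mu(G),\rho(X)+\rho(Y)-1\}
\end{equation}
for all nonempty finite-rank $X,Y\subseteq G$. It also provides a nonempty flat $S\subseteq\cl{XY}$, stabilized by a finite-rank flat submonoid $M$, with $\rho(S)\geq\rho(X)+\rho(Y)-\rho(M)$. This is a conclusion of Olson's type. It does not say that $\cl{XY}$ has a nontrivial stabilizer, and its proof depends on commutativity.

We remove both limitations. Call an independence group \emph{two-sided} if right translations also preserve independence, as they do in every abelian independence group. Our main result, Theorem~\ref{main}, says that for nonempty finite-rank subsets $X,Y$ of a modular two-sided independence group there is a finite-rank flat subgroup $H$ with
\[
\rho(XY)\geq\rho(X)+\rho(Y)-\rho(H),
\]
such that every $z\in XY$ satisfies $zg^{-1}Hg\subseteq\cl{XY}$ for some $g\in G$.

In the abelian case one may therefore take $S=\cl{XY}$ above. More precisely, Corollary~\ref{kneser} gives
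\[
\rho(XY)\geq\rho(XN)+\rho(YN)-\rho(N),
\]
where $N$ is the stabilizer of $\cl{XY}$, with equality whenever $\rho(XY)<\rho(X)+\rho(Y)$. Corollary~\ref{uniform} shows that a stabilizing subgroup can even be chosen independently of $Y$, extending theorems of Balandraud \cite{Balandraud} and of Bachoc, Serra and Z\'emor \cite{BSZ}.

When every subset of $G$ is independent, Theorem~\ref{main} is DeVos's theorem, which thus receives a proof without the classification. For division rings it gives Corollary~\ref{division}, which to our knowledge is new. It also extends \eqref{CD}, and the characterization of the matching property in \cite{AL}, to the two-sided case. Examples~\ref{onesided} and \ref{nonmodular} show that even \eqref{CD} fails if either of our two hypotheses is dropped.

Several of our tools are adapted from earlier work. Atoms come from Hamidoune's isoperimetric method \cite{Hamidoune}, and cells from Balandraud \cite{Balandraud}. Linear versions of these methods appear in \cite{Lecouvey,BSZ}, and our duality is modeled on that of \cite{BSZ}. From DeVos \cite{DeVos} and Boothby, DeVos and Montejano \cite{BDM} we take the symmetric treatment of a pair and its dual set, the operation of filling a coset, and the recursive descent into a subgroup. In place of a classification we use a gap estimate: filling a coset of an atom raises the deficiency by at least half of its maximum, so it cannot be done twice. Modularity then shows that all the incomplete cosets amount to a single one.

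Section~\ref{prelim} fixes notation and records basic rank identities. Section~\ref{atomsec} develops duality and atoms. Section~\ref{fillsec} proves the gap estimate and the resulting decomposition. Section~\ref{growthsec} contains the main theorem, its consequences, and the examples.

\section{Preliminaries}\label{prelim}

We use the standard facts about finitary matroids collected in \cite[Sections 2 and 5]{AL}. Put $A\vee B=\cl{A\cup B}$. A finitary matroid is \emph{modular} if
\[
\rho(A\vee B)+\rho(A\cap B)=\rho(A)+\rho(B)
\]
for all flats $A,B$. Juxtaposition always denotes the ordinary product set.

\begin{definition}
A \emph{two-sided independence group} is a group $G$ with a finitary matroid structure for which all the maps $x\mapsto gx$ and $x\mapsto xg$ are matroid automorphisms.
\end{definition}

\begin{example}\label{graded}
Let $R$ be a group-graded algebra over a field $K$ in which every nonzero homogeneous element is invertible. These elements form a group, and $K$-linear independence makes it a two-sided independence group. Its flats correspond to the graded subspaces of $R$, so it is modular. Group algebras give the theory of finite subsets of groups, and the trivial grading gives that of subspaces of division algebras.
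\end{example}

Unless stated otherwise, $G$ is a modular two-sided independence group. If $G$ has a loop, then all ranks vanish and our results are trivial, so we always assume there are no loops. The flat $U=\cl{\{1\}}$ satisfies $\cl{\{g\}}=gU=Ug$ for all $g$, and hence $uU=U$ for $u\in U$. Thus $U$ is a normal subgroup, and $G/U$ is a modular two-sided independence group with the same lattice of flats and the same ranks. Passing to this quotient, we assume in the proofs that singletons are flats.

Let $\F$ be the set of nonempty finite-rank flats. A \emph{flat subgroup} will mean a subgroup belonging to $\F$. With the restricted matroid, it is again a modular two-sided independence group. If $1\in A$ and $A$ lies in some flat subgroup, we say that $A$ \emph{generates} the smallest one. Every statement has a \emph{mirror image}, obtained by applying it to the opposite group.

\begin{lemma}\label{basic}
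The following statements hold.
\begin{itemize}
\item[(i)] For nonempty finite-rank $X,Y\subseteq G$, we have $\cl X\;\cl Y\subseteq\cl{XY}$ and
\[
\max\{\rho(X),\rho(Y)\}\leq\rho(XY)\leq\rho(X)\rho(Y).
\]
\item[(ii)] The closure of a finite-rank submonoid is a flat subgroup. So is the left stabilizer $\{g:gZ\subseteq Z\}$ of any $Z\in\F$.
\item[(iii)] Let $H$ be a flat subgroup and $Z$ a finite-rank flat with $HZ=Z$. Then $\rho(Z\vee Hg)=\rho(Z)+\rho(H)$ for $g\notin Z$, and $\rho(H)$ divides $\rho(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Closure commutes with translations. This gives first $X\cl Y\subseteq\cl{XY}$ and then $\cl X\;\cl Y\subseteq\cl{XY}$. The upper bound in (i) follows by taking bases, and the lower bound holds because $XY$ contains translates of $X$ and $Y$.

By (i), the closure $M$ of a finite-rank submonoid is a submonoid. For $g\in M$, the flats $gM\subseteq M$ have equal finite rank, so $gM=M$ and $g^{-1}\in M$. The left stabilizer of $Z$ is the submonoid $\bigcap_{z\in Z}Zz^{-1}\in\F$. This proves (ii).

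In (iii) we have $Hg\cap Z=\emptyset$, so modularity gives the rank formula. Divisibility follows by building $Z$ from $\emptyset$, joining one coset at a time.
\end{proof}

The \emph{deficiency} of a pair $A,B\in\F$ is
\[
\delta(A,B)=\rho(A)+\rho(B)-\rho(AB).
\]
It is at most $\min\{\rho(A),\rho(B)\}$, and $\delta(xA,By)=\delta(A,B)$ for all $x,y\in G$. Suppose that $B,B'\in\F$ intersect. The flats $\cl{AB}$ and $\cl{AB'}$ have join $\cl{A(B\vee B')}$, and their intersection contains $A(B\cap B')$. Modularity therefore gives
\begin{align}
\delta(A,B\vee B')+\delta(A,B\cap B')&\geq\delta(A,B)+\delta(A,B'),\label{super}\\
\rho\bigl(A(B\vee B')\bigr)&\leq\rho(AB)+\rho(AB')-\rho(A).\label{join}
\end{align}

\begin{definition}
Let $A,B\in\F$. The \emph{right saturation} of $B$ with respect to $A$ is $B'=\{g:Ag\subseteq\cl{AB}\}$. If $B'=B$, then $B$ is a \emph{right cell} of $A$. Left saturations and left cells are defined symmetrically. The pair $(A,B)$ is \emph{tight} if $B$ is a right cell of $A$ and $A$ is a left cell of $B$.
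\end{definition}

The saturation $B'=\bigcap_{a\in A}a^{-1}\cl{AB}$ belongs to $\F$, contains $B$, and is a right cell of $A$. It satisfies
\begin{equation}\label{sat}
\cl{AB'}=\cl{AB}\qquad\text{and}\qquad\delta(A,B')=\delta(A,B)+\rho(B')-\rho(B).
\end{equation}
Saturating on the right and then on the left enlarges any pair to a tight pair, without changing the closure of the product.

\section{Duality and Atoms}\label{atomsec}

In this section we carry the basic facts of the isoperimetric method over to independence groups. We first need a substitute for complements of sets and orthogonal complements of subspaces.

When $\rho(G)=n$ is finite, we fix a flat $P$ of rank $n-1$ and define, for $X\subseteq G$,
\[
X^r=\{g:Xg\subseteq P\},\qquad X^\ell=\{g:gX\subseteq P\}.
\]

\begin{lemma}\label{duality}
Suppose that $\rho(G)=n<\infty$.
\begin{itemize}
\item[(i)] The sets $X^r$ and $X^\ell$ are flats of rank $n-\rho(X)$, and $(X^r)^\ell=(X^\ell)^r=\cl X$.
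\item[(ii)] Both $g\mapsto Pg$ and $g\mapsto gP$ are bijections from $G$ onto the set of flats of rank $n-1$.
\item[(iii)] There is a map $\nu:G\to G$, an automorphism of both the group and the matroid, with $\nu(X^\ell)=X^r$ for all $X$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $X^r=\bigcap_{x\in X}x^{-1}P$ is a flat and depends only on $\cl X$. Extend a basis of $X$ to a basis $x_1,\ldots,x_n$ of $G$. As $i$ runs from $0$ to $n$, the rank of $\{x_1,\ldots,x_i\}^r$ falls from $n$ to $\rho(G^r)=0$. By modularity it falls by at most one at each step, hence by exactly one. This proves the rank formula for $X^r$, and that for $X^\ell$ is its mirror image. The flats $(X^r)^\ell$ and $(X^\ell)^r$ contain $X$ and have rank $\rho(X)$, which completes (i).

If $Q$ is a flat of rank $n-1$, then $Q^r=\{g:Qg=P\}$ and $Q^\ell=\{g:gQ=P\}$ have rank one, so they are singletons. This is (ii).

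By (ii), the equation $gP=P\nu(g)$ defines a group automorphism $\nu$. Since $g^{-1}P=P\nu(g)^{-1}$, we have $gx\in P$ if and only if $x\nu(g)\in P$. Hence $\nu(X^\ell)=X^r$. By (i), $\nu$ permutes the flats and preserves their ranks.
\end{proof}

Let $A,Y\in\F$ with $\cl{AY}\neq G$, still assuming $\rho(G)=n<\infty$. Then $C=(AY)^\ell$ is nonempty of rank $n-\rho(AY)$, and $CA\subseteq Y^\ell$. Hence
\begin{equation}\label{dualpair}
\cl{CA}\neq G\qquad\text{and}\qquad\delta(C,A)\geq\delta(A,Y).
\end{equation}

\begin{definition}
Let $A\in\F$ with $A\neq G$, where $G$ may have infinite rank. A \emph{right fragment} of $A$ is a flat $Y\in\F$ maximizing $\delta(A,Y)$ subject to $\cl{AY}\neq G$. A \emph{right atom} is a right fragment of least rank. We denote the maximum by $d_r(A)$ and the rank of a right atom by $h_r(A)$. Left fragments, left atoms, $d_\ell(A)$ and $h_\ell(A)$ are defined symmetrically. We call $A$ \emph{right-handed} if $\rho(G)$ is infinite or $h_r(A)\leq h_\ell(A)$.
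\end{definition}

Taking $Y=\{1\}$ shows that $d_r(A)\geq1$. Right translates of right atoms are right atoms, so some right atom contains $1$. For finite sets, parts (ii) and (iii) below go back to Hamidoune \cite{Hamidoune} and Olson \cite{Olson}.

\begin{lemma}\label{atoms}
Let $A\in\F$ with $A\neq G$.
\begin{itemize}
\item[(i)] If $\rho(G)<\infty$, then $d_r(A)=d_\ell(A)$.
\item[(ii)] If $A$ is right-handed, then each right atom of $A$ containing $1$ is a subgroup.
\item[(iii)] If $\rho(G)<\infty$, $1\in A$, and $A$ generates $G$, then $d_r(A)\leq\rho(A)/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{dualpair} and its mirror image.

For (ii), let $H$ be a right atom containing $1$ and let $x\in H$, so that $x\in H\cap Hx$. We claim that $\cl{A(H\vee Hx)}\neq G$. This is clear if $\rho(G)$ is infinite. Otherwise $(AH)^\ell$ is a left fragment by (i) and \eqref{dualpair}, so $\rho(G)-\rho(AH)\geq h_\ell(A)\geq\rho(H)$. Then \eqref{join} gives
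\[
\rho\bigl(A(H\vee Hx)\bigr)\leq2\rho(AH)-\rho(A)=\rho(AH)+\rho(H)-d_r(A)<\rho(G),
\]
as claimed. Now \eqref{super} shows that $H\cap Hx$ is a right fragment. By minimality $Hx=H$, and Lemma~\ref{basic}(ii) applies.

For (iii), parts (i) and (ii), or the mirror image of (ii), provide a flat subgroup $K\neq G$ such that $d_r(A)$ equals $\delta(A,K)$ or $\delta(K,A)$. The cases are symmetric, so assume the former. Since $1\in A\not\subseteq K$, we have $\rho(AK)\geq2\rho(K)$. Hence $d_r(A)\leq\rho(A)-\rho(AK)/2\leq\rho(A)/2$.
\end{proof}

\section{Coset Filling and Structural Decomposition of Tight Pairs}\label{fillsec}

Our aim in this section is Proposition~\ref{split}, which locates the deficiency of a tight pair inside a proper flat subgroup. The following property drives the argument.

\begin{definition}
Let $A\in\F$. A flat subgroup $H$ is \emph{isolated} for $A$ if $\delta(A,H)>0$ and
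\[
\delta(A,X)\leq\tfrac12\,\delta(A,H)
\]
for every nonempty flat $X\subseteq H$ with $\cl{AX}\neq\cl{AH}$.
\end{definition}

Whenever $A$ and $H$ have been specified in this section, we write
\[
h=\rho(H),\qquad d=\delta(A,H),\qquad \eta=h-d=\rho(AH)-\rho(A).
\]
For $B\in\F$ and $b\in B$, we also put
\[
B^\circ=\{g:Hg\subseteq B\},\qquad B_b=H\cap Bb^{-1}.
\]
Both are flats. We have $HB^\circ=B^\circ\subseteq B$ and $1\in B_b$, although $B^\circ$ may be empty.

\begin{lemma}[Coset filling]\label{fill}
Let $H$ be isolated for $A$, and let $B$ be a right cell of $A$ with $\delta(A,B)>0$ and $HB\neq B$.
\begin{itemize}
\item[(i)] For every $b\in B\setminus B^\circ$, we have $\rho(A(B\vee Hb))\leq\rho(AB)+\eta$ and
\[
\delta(A,B\vee Hb)\geq\delta(A,B)+d-\delta(A,B_b)\geq\delta(A,B)+d/2.
\]
\item[(ii)] If $\cl{A(B\vee Hb)}=\cl{AHB}$ for every $b\in B\setminus B^\circ$, then $\rho(B)\leq\rho(B^\circ)+\eta$.
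\item[(iii)] Suppose that, for every $b\in B\setminus B^\circ$, the right saturation $B'$ of $B\vee Hb$ satisfies $HB'=B'$ and $\delta(A,B')\leq d$. Then, for every such $b$,
\[
B=B^\circ\vee B_b\,b\qquad\text{and}\qquad\delta(A,B_b)\geq\delta(A,B).
\]
\item[(iv)] The hypothesis of \textup{(iii)} holds if $\delta(A,Y)\leq d$ for all $Y\in\F$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $B$ is a cell and $Hb\not\subseteq B$, we have $\cl{AB_b}\neq\cl{AH}$, and so $\delta(A,B_b)\leq d/2$. Now (i) follows from \eqref{super} and \eqref{join}, applied to $B$ and $Hb$.

For (ii), the flat $W=\cl{AHB}$ properly contains $\cl{AB}$, again because $B$ is a cell. Choose a flat $Q$ of rank $\rho(W)-1$ with $\cl{AB}\subseteq Q\subseteq W$, and elements $v_1,\ldots,v_\eta\in AH$ with $\cl{AH}=A\vee\{v_1,\ldots,v_\eta\}$. Each $v_iB$ lies in $W$, so $\rho(B\cap v_i^{-1}Q)\geq\rho(B)-1$ by modularity. By modularity once more, the flat
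\[
E=B\cap v_1^{-1}Q\cap\cdots\cap v_\eta^{-1}Q
\]
has rank at least $\rho(B)-\eta$. If $b\in E$, then $AHb\subseteq Q$, so $\cl{A(B\vee Hb)}\neq W$. The hypothesis therefore gives $E\subseteq B^\circ$, proving (ii).

In (iii), each $B'$ contains $HB$, so the hypothesis of (ii) holds. Fix $b\in B\setminus B^\circ$. Then $\rho(B\vee Hb)\leq\rho(B^\circ)+\eta+h$. If $\cl{HB}\neq B^\circ\vee Hb$, then Lemma~\ref{basic}(iii) gives $\rho(B')\geq\rho(B^\circ)+2h$. By \eqref{sat} and (i), this leads to the contradiction
\[
\delta(A,B')\geq\delta(A,B\vee Hb)+h-\eta>d.
\]
Thus $B\vee Hb=B^\circ\vee Hb$, and modularity gives $\rho(B_b)=\rho(B)-\rho(B^\circ)$. The subflats $B^\circ$ and $B_b\,b$ of $B$ are disjoint, so their join is $B$. Finally, $\delta(A,B\vee Hb)\leq\delta(A,B')\leq d$, and (i) yields $\delta(A,B_b)\geq\delta(A,B)$.

In (iv), the cell $B'$ has $\delta(A,B')>d/2$ by (i). If $HB'\neq B'$, then applying (i) to $B'$ produces a deficiency greater than $d$, which is impossible.
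\end{proof}

We first apply this to a flat that lies inside a flat subgroup.

\begin{lemma}\label{inside}
Suppose that $1\in A\in\F$ and that $A$ generates a flat subgroup $H$.
\begin{itemize}
\item[(i)] If $B$ is a right cell of $A$ with $\delta(A,B)>0$, then $B=B_0\vee Tb$ for some flats $B_0,T$ and some $b\notin B_0$ such that
\[
HB_0=B_0,\qquad 1\in T\subseteq H,\qquad\delta(A,T)\geq\delta(A,B).
\]
\item[(ii)] If $Y\in\F$ and $\delta(A,Y)>0$, then $\delta(H,Y)\geq\delta(A,Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Here $d=\rho(A)$, so $\delta(A,Y)\leq d$ for all $Y\in\F$. The subgroup $H$ is isolated for $A$: this is vacuous if $A=H$, and otherwise it is Lemma~\ref{atoms}(iii), applied in $H$. If $HB\neq B$, then (i) follows from Lemma~\ref{fill}(iii) and (iv). If $HB=B$, build $B$ one coset at a time, let $Hb$ be the last coset, and take $T=H$.

For (ii), apply (i) to the right saturation $B$ of $Y$, and put $e=\rho(B)-\rho(Y)$. We have $\rho(B)=\rho(B_0)+\rho(T)$ and $\rho(HY)\leq\rho(B_0)+h$. Therefore
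\[
\delta(H,Y)\geq\rho(Y)-\rho(B_0)=\rho(T)-e\geq\delta(A,B)-e=\delta(A,Y).\qedhere
\]
\end{proof}

Lemma~\ref{inside} in turn allows us to use coset filling with the atoms of an arbitrary flat.

\begin{lemma}[Gap estimate]\label{gap}
If a right atom $H$ of $A$ is a subgroup, then $H$ is isolated for $A$.
\end{lemma}

\begin{proof}
Since $H$ is an atom, $d>0$ and $\delta(A,K)<d$ for every flat subgroup $K\subsetneq H$. Let $X\subseteq H$ be a nonempty flat with $\cl{AX}\neq\cl{AH}$. We may assume that $\delta(A,X)>0$ and, after a right translation, that $1\in X$. Let $K\subseteq H$ be the flat subgroup generated by $X$.

{\bf Case 1:} $K\neq H$. By the mirror image of Lemma~\ref{basic}(iii), the positive integer
\[
d-\delta(A,K)=h-\rho(AH)-\rho(K)+\rho(AK)
\]
is divisible by $\rho(K)$. As $\rho(K)\geq\delta(A,K)$, we get $\delta(A,K)\leq d/2$. The mirror image of Lemma~\ref{inside}(ii) gives $\delta(A,X)\leq\delta(A,K)$, as required.

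{\bf Case 2:} $K=H$. Let $A'$ be the left saturation of $A$ with respect to $X$, and put $e=\rho(A')-\rho(A)$. By the mirror image of Lemma~\ref{inside}(i), we have $A'=A_0\vee aS$ with
\[
A_0H=A_0,\qquad a\notin A_0,\qquad 1\in S\subseteq H,\qquad\delta(S,X)\geq\delta(A,X)+e.
\]
Since $A\subseteq A'\subseteq\cl{AX}\subseteq\cl{AH}$, we have $\cl{AH}=\cl{A'H}=A_0\vee aH$. Hence
\[
d=\rho(A)-\rho(A_0)=\rho(S)-e.
\]
Let $L\subseteq H$ be the flat subgroup generated by $S$. From $AL\subseteq A_0\vee aL$ we get $\delta(A,L)\geq\rho(A)-\rho(A_0)=d$, so $L=H$. Also $\cl{SX}\neq H$, because $\cl{AX}=\cl{A'X}=A_0\vee a\cl{SX}$ differs from $\cl{AH}$. Lemma~\ref{atoms}(iii), applied in $H$, now gives $\delta(S,X)\leq\rho(S)/2$. Thus $\delta(A,X)\leq\rho(S)/2-e\leq d/2$.
\end{proof}

When $G$ has finite rank, filling a coset may make the product span $G$, and the deficiency can then exceed that of an atom. The next lemma excludes this in the range that we need.

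\begin{lemma}\label{boundary}
Suppose that $\rho(G)=n<\infty$ and that $A$ is right-handed. Let $H$ be a right atom of $A$ containing $1$, and assume $\rho(AH)\geq2h$. If $B$ is a right cell of $A$ with
\[
\delta(A,B)>d/2\qquad\text{and}\qquad n-\rho(AB)\geq\rho(A)-\eta,
\]
then $HB=B$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{atoms} and \ref{gap}, $H$ is an isolated subgroup for $A$, and $d=d_r(A)=d_\ell(A)$. Put $V=\cl{AH}$, $C=(AB)^\ell$, and $c=\rho(C)=n-\rho(AB)$. Then
\begin{equation}\label{cbound}
c\geq\rho(A)-\eta=\rho(V)-2\eta\geq2d,
\end{equation}
and $\delta(C,A)>d/2$ by \eqref{dualpair}.

Assume that $HB\neq B$. For every $b\in B\setminus B^\circ$, Lemma~\ref{fill}(i) gives $\delta(A,B\vee Hb)>d$, which forces $\cl{A(B\vee Hb)}=G$. Parts (i) and (ii) of that lemma then give
\[
c\leq\eta\qquad\text{and}\qquad\rho(B)\leq\rho(B^\circ)+\eta.
\]
By \eqref{cbound}, $\rho(V)\leq3\eta<3h$. Hence $\rho(V)=\rho(A)+\eta=2h$. Next, $CAH\subseteq(B^\circ)^\ell$, so
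\[
\rho(CAH)\leq n-\rho(B)+\eta=c+\rho(A)-\delta(A,B)+\eta<3h.
\]
Replace $C$ by a left translate containing $1$. This changes neither $\delta(C,A)$ nor $\rho(CAH)$. Now $\cl{CAH}$ contains $V$ and has rank divisible by $h$, so it equals $V$. Thus $CV\subseteq V$, and by Lemma~\ref{basic}(ii), $C$ generates a flat subgroup $K$ with $KV=V$. Its rank $k$ is at least $c\geq2d$.

Since $\cl{KA}\subseteq V\neq G$, Lemma~\ref{inside}(ii) gives $d/2<\delta(C,A)\leq\delta(K,A)\leq d$. The integer
\[
2\bigl(d-\delta(K,A)\bigr)=2\rho(KA)-2k-\rho(V)
\]
is therefore nonnegative and less than $d$. It is divisible by $k$, so it is zero. Consequently $K$ is a left fragment of $A$, and $k+h=\rho(KA)\leq2h$. Thus $k\leq h\leq h_\ell(A)\leq k$, so $K$ is a left atom and $\cl{KA}=V$.

As $C\subseteq K$ and $\delta(C,A)>d/2$, the mirror image of Lemma~\ref{gap} gives $\cl{CA}=V$. But $\rho(CA)<c+\rho(A)\leq2h$, a contradiction.
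\end{proof}

\begin{definition}\label{splitdef}
A pair $(A,B)$ of members of $\F$ \emph{splits over} a flat subgroup $H$ if
\[
A=A_0\vee aS\qquad\text{and}\qquad B=B_0\vee Tb,
\]
where $a,b\in G$, the flats $A_0,B_0$ satisfy $A_0H=A_0$ and $HB_0=B_0$, and $S,T\subseteq H$ are nonempty flats with $\delta(S,T)\geq\delta(A,B)$.
\end{definition}

\begin{proposition}[Splitting]\label{split}
Let $(A,B)$ be a tight pair with $\delta(A,B)>0$ and $A$ right-handed. If $\rho(G)$ is finite, assume also that $\rho(G)-\rho(AB)\geq\rho(A)$. Then $(A,B)$ splits over a flat subgroup different from $G$.
\end{proposition}

\begin{proof}
Let $H$ be a right atom of $A$ containing $1$. By Lemmas~\ref{atoms} and \ref{gap}, it is a proper flat subgroup and is isolated for $A$. If $HB=B$, then $AH=A$ by tightness, and $\delta(A,B)\leq d\leq h$. In this case we take $A_0=A$, $B_0=B$, $S=T=H$, and any $a\in A$, $b\in B$.

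Suppose that $HB\neq B$. We verify the hypothesis of Lemma~\ref{fill}(iii). If $\rho(G)$ is infinite, or if $\rho(AH)=h$ and hence $d=\rho(A)$, then Lemma~\ref{fill}(iv) applies. Otherwise, let $b\in B\setminus B^\circ$ and let $B'$ be the right saturation of $B\vee Hb$. Lemma~\ref{fill}(i) gives $\delta(A,B')>d/2$ and
\[
\rho(G)-\rho(AB')\geq\rho(A)-\eta=\rho(AH)-2\eta>0.
\]
Thus $\delta(A,B')\leq d$, and $HB'=B'$ by Lemma~\ref{boundary}.

It follows that $B=B^\circ\vee Tb$ for some $b\in B$ and some flat $T$ with $1\in T\subseteq H$ and $\delta(A,T)\geq\delta(A,B)$. We claim that $A$ is a left cell of $T$. Suppose that $gT\subseteq\cl{AT}$. Then $gTb\subseteq\cl{AB}$. Also $g\in\cl{AH}$, so $gB^\circ\subseteq\cl{AB^\circ}\subseteq\cl{AB}$. Hence $gB\subseteq\cl{AB}$, and $g\in A$ by tightness.

Let $K\subseteq H$ be the flat subgroup generated by $T$. The mirror image of Lemma~\ref{inside}(i) gives $A=A_0\vee aS$ with $A_0K=A_0$, $S\subseteq K$, and $\delta(S,T)\geq\delta(A,T)$. Since $KB^\circ=B^\circ$, the pair $(A,B)$ splits over $K$.
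\end{proof}

An element of $B_0\vee Tb$ need not lie in $B_0\cup Tb$. The last lemma of this section compensates for this.

\begin{lemma}\label{slice}
Let $H$ be a flat subgroup and let $B=B_0\vee Tb\in\F$, where $B_0$ is a flat with $HB_0=B_0$ and $T\subseteq H$ is a nonempty flat. For every $y\in B$ there is $t\in T$ with $Tt^{-1}y\subseteq B$.
\end{lemma}

\begin{proof}
If $y\in B_0$, any $t$ will do. Otherwise $b\notin B_0$, so $Tb\cap B_0=\emptyset$ and $\rho(B)=\rho(B_0)+\rho(T)$. By modularity, $B_0\vee\{y\}$ contains some $tb$ with $t\in T$. Comparing ranks gives $y\in B_0\vee\{tb\}$. For $x\in T$, left multiplication by $xt^{-1}$ yields $xt^{-1}y\in B_0\vee\{xb\}\subseteq B$.
\end{proof}

\section{Product Growth, Stabilizers, and Matchings}\label{growthsec}

We now prove the main theorem by descending along splittings. We then specialize it to abelian groups and division rings, and test its hypotheses.

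\begin{theorem}\label{main}
Let $G$ be a modular two-sided independence group, and let $X,Y$ be nonempty finite-rank subsets of $G$. Then there is a finite-rank flat subgroup $H$ of $G$ such that:
\begin{itemize}
\item[(i)] $\rho(XY)\geq\rho(X)+\rho(Y)-\rho(H)$;
\item[(ii)] for every $z\in XY$ there is $g\in G$ with $zg^{-1}Hg\subseteq\cl{XY}$.
\end{itemize}
\end{theorem}

\begin{proof}
Say that a flat subgroup $M$ \emph{covers} a pair $(A,B)$ if each $z\in AB$ lies in a set $uMv\subseteq\cl{AB}$ with $u,v\in G$. In this situation $uMv=z(v^{-1}Mv)=(uMu^{-1})z$.

Enlarge $(\cl X,\cl Y)$ to a tight pair $(A,B)$ with $\cl{AB}=\cl{XY}$, and put $Z=\cl{AB}$ and $\delta=\delta(A,B)$. It suffices to cover $(A,B)$ by a flat subgroup $M$ of rank at least $\delta$. If $\delta\leq1$, take $M=\{1\}$. If $Z=G$, take $M=G$. We assume from now on that $\delta\geq2$ and $Z\neq G$.

We treat groups of finite rank first, by induction on the rank, and then groups of infinite rank. In either case we may assume the theorem for every flat subgroup different from $G$.

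If $\rho(G)$ is infinite, then $(A,B)$ splits over a proper flat subgroup by Proposition~\ref{split}. Suppose that $\rho(G)=n<\infty$, and put $C=Z^\ell$, so that $C^r=Z$ and $\nu(C)=Z^r$. We claim that one of the pairs
\begin{equation}\label{three}
(C,A),\qquad(A,B),\qquad(B,\nu(C))
\end{equation}
splits over a proper flat subgroup.

We have $(CA)^r=\{g:Ag\subseteq Z\}=B$. Thus $\cl{CA}=B^\ell$ and $\delta(C,A)=\delta$. If $gA\subseteq B^\ell$, then $g\in Z^\ell=C$. If $Cg\subseteq B^\ell$, then $gB\subseteq Z$, and so $g\in A$. Hence $(C,A)$ is tight. Symmetrically, $(B,Z^r)$ is tight, has deficiency $\delta$, and has product of rank $n-\rho(A)$.

Let $E$ be one of $A,B,C$ of least rank. Each of the three products in \eqref{three} has rank at most $n-\rho(E)$. If $E$ is right-handed, apply Proposition~\ref{split} to the pair with first entry $E$. Otherwise both $E$ and $\nu(E)$ satisfy $h_\ell<h_r$, and the mirror image of the proposition applies to the pair with second entry $E$ or $\nu(E)$. This proves the claim. The first and third pairs in \eqref{three} are interchanged on passing to the opposite group, so only two cases remain.

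{\bf Case 1:} $(A,B)$ splits over $L\neq G$. With the notation of Definition~\ref{splitdef}, choose a flat subgroup $M\subseteq L$ that covers $(S,T)$ and has $\rho(M)\geq\delta(S,T)\geq\delta$. Let $x\in A$ and $y\in B$. Lemma~\ref{slice} and its mirror image provide $s\in S$ and $t\in T$ with $xs^{-1}S\subseteq A$ and $Tt^{-1}y\subseteq B$. Choose $u,v$ with $st\in uMv\subseteq\cl{ST}$. Then
\[
xy\in(xs^{-1}u)M(vt^{-1}y)\subseteq Z.
\]
Thus $M$ covers $(A,B)$.

{\bf Case 2:} $\rho(G)$ is finite and $(C,A)$ splits over $L\neq G$. Write
\[
C=C_0\vee cS,\qquad A=A_0\vee Ta,
\]
with $C_0L=C_0$, $LA_0=A_0$, $S,T\subseteq L$, and $\delta(S,T)\geq\delta$. Fix a flat $Q_0\subseteq L$ of rank $\rho(L)-1$, and put
\[
R=\{g\in L:STg\subseteq Q_0\}.
\]
If $R=\emptyset$, let $M=L$. Otherwise the mirror image of \eqref{dualpair}, applied in $L$, gives $\delta(T,R)\geq\delta(S,T)$, and we let $M\subseteq L$ be a flat subgroup of rank at least $\delta(T,R)$ that covers $(T,R)$ in $L$. In both cases $\rho(M)\geq\delta$.

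Let $z=xy$ with $x\in A$ and $y\in B$. We must find a conjugate $M'$ of $M$ with $M'z\subseteq Z$, so we may assume $Lz\not\subseteq Z$. Put $Q=L\cap c^{-1}Pz^{-1}$. For $g\in L$ we have $C_0gz=C_0z\subseteq P$. Since $Z=C^r$, it follows that
\begin{equation}\label{local}
gz\in Z\iff Sg\subseteq Q\qquad(g\in L).
\end{equation}
In particular $Q\neq L$, so $\rho(Q)=\rho(L)-1$ by modularity. Lemma~\ref{duality}(ii), applied in $L$, gives $w\in L$ with $Qw=Q_0$.

By Lemma~\ref{slice} there is $t\in T$ with $Tt^{-1}x\subseteq A$. Then $Tt^{-1}z\subseteq Z$, so $STt^{-1}\subseteq Q$ by \eqref{local}. Hence $t^{-1}w\in R$. Thus $R$ is nonempty and $w\in TR$, so $M'w\subseteq\cl{TR}$ for some conjugate $M'$ of $M$ in $L$. It follows that $SM'w\subseteq Q_0$, that is, $SM'\subseteq Q$. By \eqref{local}, $M'z\subseteq Z$.
\end{proof}

In an abelian group the conjugates coincide, and we obtain Kneser's theorem in its strong form.

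\begin{corollary}[Kneser inequality]\label{kneser}
Let $G$ be a modular abelian independence group, let $X,Y\subseteq G$ be nonempty of finite rank, and let $N$ be the stabilizer of $\cl{XY}$. Then
\[
\rho(XY)\geq\rho(XN)+\rho(YN)-\rho(N),
\]
with equality if $\rho(XY)<\rho(X)+\rho(Y)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $XN$ and $YN$, whose product has closure $\cl{XY}$. Part (ii) gives $XYH\subseteq\cl{XY}$, so $H\subseteq N$, and part (i) gives the inequality. If $\rho(XY)<\rho(X)+\rho(Y)$, then $\rho(XN)+\rho(YN)-\rho(XY)$ is a positive multiple of $\rho(N)$, so equality holds.
\end{proof}

The case $m=2$ of the next result is due to Balandraud \cite{Balandraud} for sets and to Bachoc, Serra and Z\'emor \cite{BSZ} for fields. Deducing it from Kneser's theorem by comparing subgroups that are cells follows the plan of \cite{HSZ}.

\begin{corollary}[Uniform stabilizers]\label{uniform}
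Let $G$ be a modular abelian independence group, let $X\subseteq G$ be nonempty of finite rank, and let $m\geq1$. Suppose that
\[
\rho(XY)\leq\rho(X)+\rho(Y)-m
\]
for at least one nonempty finite-rank set $Y$. Then a single flat subgroup of rank at least $m$ stabilizes $\cl{XY}$ for all such $Y$.
\end{corollary}

\begin{proof}
Put $A=\cl X$ and $f(B)=\delta(A,B)$. Let $\mathcal H$ be the set of flat subgroups $H$ that are cells of $A$ and have $f(H)>0$. If $f(B)>0$ and $N$ is the stabilizer of $\cl{AB}$, then $f(N)\geq f(B)$ by Corollary~\ref{kneser}. Moreover $N\in\mathcal H$, since $Ag\subseteq\cl{AN}$ implies $ABg\subseteq\cl{AB}$. Note also that a nonempty intersection of cells is a cell.

We claim that $f(H_1\cap H_2)\geq\min\{f(H_1),f(H_2)\}$ for $H_1,H_2\in\mathcal H$. Otherwise choose a counterexample with $f(H_1)+f(H_2)$ largest and, subject to this, $\rho(H_1)+\rho(H_2)$ smallest. Let $B=H_1\vee H_2$, and let $N$ be the stabilizer of $\cl{AB}$. Then $H_1\cap H_2\subseteq N$, and \eqref{super} gives
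\[
f(N)\geq f(B)>\max\{f(H_1),f(H_2)\}.
\]
Neither pair $(N,H_i)$ is a counterexample, so $f(N\cap H_i)\geq f(H_i)$ for $i=1,2$. Hence $(N\cap H_1,N\cap H_2)$ is a counterexample, and our choice forces $H_1,H_2\subseteq N$. Say $\rho(H_1)\geq\rho(H_2)$. By \eqref{join},
\[
0\leq\rho(AB)-\rho(AH_1)\leq\rho(AH_2)-\rho(A)<\rho(H_2)\leq\rho(H_1).
\]
Since $\rho(H_1)$ divides $\rho(AB)-\rho(AH_1)$, we get $\cl{AB}=\cl{AH_1}$. As $H_1$ is a cell, $H_2\subseteq H_1$, so $(H_1,H_2)$ is not a counterexample. This proves the claim.

Choose $K\in\mathcal H$ of least rank subject to $f(K)\geq m$. Then $\rho(K)\geq m$. By the claim, $K$ lies in every $N\in\mathcal H$ with $f(N)\geq m$, and in particular in each of the stabilizers in question.
\end{proof}

We return to the noncommutative setting.

\begin{corollary}[Division rings]\label{division}
Let $D$ be a division ring, $K$ a central subfield, and $A,B\subseteq D$ nonzero finite-dimensional $K$-subspaces. Put $W=\operatorname{span}_K(AB)$. Then there is a finite-dimensional division $K$-subalgebra $F\subseteq D$ such that
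\[
\dim_KW\geq\dim_KA+\dim_KB-\dim_KF
\]
and, for all $a\in A$ and $b\in B$, there is $g\in D^\times$ with $abg^{-1}Fg\subseteq W$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $D^\times$, as in Example~\ref{graded}. Its flat subgroups are the multiplicative groups of the finite-dimensional division $K$-subalgebras.
\end{proof}

\begin{corollary}\label{threshold}
Inequality \eqref{CD} holds in every modular two-sided independence group.
\end{corollary}

\begin{proof}
Let $H$ be as in Theorem~\ref{main}. If $\rho(H)=1$, use (i). Otherwise (ii) gives $\rho(XY)\geq\rho(H)\geq\mu(G)$.
\end{proof}

Following \cite{AL}, a flat $A$ of finite rank $n$ is \emph{matched} to a flat $B$ of rank $n$ if, for all bases $\mathcal A$ of $A$ and $\mathcal B$ of $B$, some bijection $f:\mathcal A\to\mathcal B$ satisfies $af(a)\notin A$ for every $a\in\mathcal A$. By \cite[Theorem 4.3]{AL}, which is valid in every independence group, this happens exactly when
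\[
\rho\Bigl(B\cap\bigcap_{a\in J}a^{-1}A\Bigr)\leq n-|J|
\]
for every independent $J\subseteq A$. The group has the \emph{matching property} if all such pairs with $1\notin B$ are matched. The next result extends \cite[Theorem 7.5 and Corollary 7.17]{AL} beyond the abelian case. For sets and for division rings, the corresponding matching theorems are in \cite{ELgroups,ELfields}.

\begin{corollary}\label{equivalence}
For a modular independence group $G$, not assumed two-sided, the following are equivalent:
\begin{itemize}
\item[(i)] $\rho(XY)\geq\min\{\rho(G),\rho(X)+\rho(Y)-1\}$ for all nonempty finite-rank $X,Y\subseteq G$;
\item[(ii)] $G$ is two-sided and has the matching property;
\item[(iii)] $G$ is two-sided and has no finite-rank submonoid $H$ with $1<\rho(H)<\rho(G)$.
\end{itemize}
\end{corollary}

\begin{proof}
Assume (i). Taking $Y$ to be a singleton shows that every right translation maps independent sets to independent sets, so $G$ is two-sided. Suppose that $A,B$ are unmatched flats of rank $n$ with $1\notin B$. Then $n<\rho(G)$, and there are a nonempty independent $J\subseteq A$ and a flat $R\subseteq B$ with $JR\subseteq A$ and $|J|+\rho(R)>n$. The sets $X=J$ and $Y=R\cup\{1\}$ violate (i). Thus (ii) holds.

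Assume (ii), and suppose that (iii) fails. By Lemma~\ref{basic}(ii) there is a flat subgroup $H\neq G$ with a basis $\{1,b_1,\ldots,b_k\}$, where $k\geq1$. As in \cite{AL}, choose $x\notin H$ and let $B$ be the closure of $\{x,b_1,\ldots,b_k\}$. Then $\rho(B)=\rho(H)$ and $1\notin B$, but $H$ is not matched to $B$ because $Hb_1=H$. This contradiction proves (iii).

Finally, (iii) implies (i) by Corollary~\ref{threshold}.
\end{proof}

The two examples below show that both hypotheses of Theorem~\ref{main} are needed.

\begin{example}[Failure without right invariance]\label{onesided}
Let $G=S_3$ and $U=\{1,(1\,2)\}$, and call a set independent if it meets each coset $gU$ at most once. This is a modular independence group \cite[Proposition 5.10]{AL}. Put $y=(1\,3)$, $X=yUy^{-1}$, and $Y=\{y\}$. Then $\rho(X)=\mu(G)=2$, whereas $XY=yU$ is a flat of rank one. Thus \eqref{CD} fails. So does the conclusion of Theorem~\ref{main}, since the only flat subgroup of rank at least two is $G$.
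\end{example}

\begin{example}[Failure without modularity]\label{nonmodular}
In the additive group $G=\mathbb Z^4$, let $X=\{0,e_1,e_2\}$, $Y=\{0,e_3,e_4\}$, and $Z=X+Y$. Distinct translates of $Z$ share at most three points. Call a set independent if it has at most four elements, or if it has five elements and lies in no translate of $Z$. A four-element set lies in at most one translate of $Z$, and every independent five-element set has a point outside that translate. The exchange axiom follows, so $G$ is an abelian independence group.

Every infinite subset has rank five, so $\mu(G)=5$. However, $\rho(X)=\rho(Y)=3$ and $Z$ is a flat of rank four. Hence \eqref{CD} fails. The conclusion of Theorem~\ref{main} fails as well, since $Z$ contains no coset of a nontrivial subgroup.
\end{example}

\begin{remark}
Theorem~\ref{main} shows that $\cl{XY}$ is the closure of a union of cosets of conjugates of $H$. When $G$ is abelian, or when all subsets of $G$ are independent, $\cl{XY}$ is itself such a union. We have not determined whether $H$ can always be chosen so that this is true. For sets, the classification in \cite{DeVos} also gives finer information about the two factors, which we do not recover here.
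\end{remark}

\end{document}
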